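\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\sd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Small gaps between zeros via a sign change]{Small gaps between zeros of the Riemann zeta-function via a sign change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, gaps between zeros, discrete mean values}
\subjclass{Primary 11M26; Secondary 11M06}

\begin{document}

\begin{abstract}
In this paper, we give a short proof that the lower limit $\mu$ of the normalized gaps between zeros of the Riemann zeta-function is at most $1/2$.
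This bound, due to Bondarenko and Heap and to Durkan and Pearce-Crump, contains Inoue's theorem $\mu < 0.50895$.
We detect a small gap by the sign of $\Xi(\gamma + h) / \Xi'(\gamma)$, and one contour integration shows that this sign is sometimes negative.
The Riemann Hypothesis is not needed.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A classical problem on the Riemann zeta-function $\zeta$ asks how close together its zeros can be.
Write $\rho = \beta + \ii\gamma$ for a nontrivial zero, and list the positive ordinates with multiplicity as $\gamma_{1} \leq \gamma_{2} \leq \cdots$.
Their mean spacing at height $T$ is about $2\pi / \log T$, so small gaps are measured by
\[
\mu = \liminf_{n \to +\infty} \frac{\gamma_{n + 1} - \gamma_{n}}{2\pi / \log \gamma_{n}}.
\]
One has $\mu \leq 1$ trivially, and one expects $\mu = 0$.

Under the Riemann Hypothesis (RH), Montgomery \cite{Mo1973} obtained $\mu \leq 0.68$ from the pair correlation of zeros, and Montgomery and Odlyzko \cite{MO1984} obtained $\mu < 0.5179$.
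Work of Conrey, Ghosh, and Gonek \cite{CGG1984}, Bui, Milinovich, and Ng \cite{BMN2010}, Feng and Wu \cite{FW2012}, and Preobrazhenski\u{\i} \cite{Pr2016} brought the latter constant down to $0.515396$.
Inoue \cite{In2026} then combined the two approaches and proved that RH implies $\mu < 0.50895$.
Soon afterwards, Bondarenko and Heap \cite{BH2026} reached $\mu \leq 1/2$ under RH.
Durkan and Pearce-Crump \cite{DP2026} proved this independently.
They also observed that RH can be dropped, because zeros off the critical line come in pairs with a common ordinate.
Of these proofs of Inoue's theorem, that of Bondarenko and Heap is the simplest.

In this paper, we give a simpler proof, in which small gaps are detected by the intermediate value theorem.
It yields the following unconditional statement and uses no result from the papers above.

\begin{theorem} \label{thm:gap}
Let $\phi > 1/2$.
For every sufficiently large $T$, there is a $\gamma_{n} \in [T, 2T]$ with $\gamma_{n + 1} - \gamma_{n} < 2\pi\phi / \log T$.
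In particular, $\mu \leq 1/2 < 0.50895$.
\end{theorem}

Our contribution is the proof, not the constant.
The argument does not reach gaps below half the mean spacing, whose connection with the class number problem was established by Conrey and Iwaniec \cite{CI2002}.

\section{\textbf{Overview of the method}}

We first fix notation and recall how gaps were detected in earlier work.
Write $s = \sigma + \ii t$ and $h = 2\pi\phi / \log T$, and put
\[
G(s) = \tfrac{1}{2} s(s - 1) \pi^{-s/2} \Gamma(s/2), \qquad
\xi(s) = G(s)\zeta(s), \qquad
\Xi(t) = \xi(\tfrac{1}{2} + \ii t).
\]
The function $\xi$ is entire, its zeros are the nontrivial zeros of $\zeta$, and $\xi(1 - \bar{s}) = \overline{\xi(s)}$.
In particular, $\Xi$ is real on the real line.

Let $N_{h}(t)$ count the ordinates in the interval of length $h$ centered at $t$.
Montgomery and Odlyzko average $N_{h} - 1$ against the squared modulus of a Dirichlet polynomial, now called a resonator, and Inoue averages $N_{h}^{2} - N_{h}$.
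Durkan and Pearce-Crump compute all weighted moments of a difference of two shifts of $\log\xi$ and then solve a moment problem.
Bondarenko and Heap suppose that $\mu > 1/2$ and take a fractional linear transform of a quotient of two shifts of $\zeta$.
Using a Poisson integral of $N_{h}$ and a conformal map, they show that this transform is holomorphic and bounded by $1 + o(1)$ up to the critical line.
They contradict this bound by the Cauchy--Schwarz inequality and three Gaussian-weighted mean values involving two Dirichlet polynomials.

Our first ingredient replaces the counting of zeros by a sign test.
If $\gamma$ is a simple real zero of $\Xi$, then $\Xi(\gamma + u) / \Xi'(\gamma)$ is positive for small $u > 0$.
Hence
\begin{equation} \label{eq:sign}
\frac{\Xi(\gamma + h)}{\Xi'(\gamma)} < 0
\quad \Longrightarrow \quad
\text{$\Xi$ has a zero in $(\gamma, \gamma + h)$.}
\end{equation}
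It is therefore enough to show that some sum of these quotients with nonnegative weights is negative.
Up to a factor $\ii$, the quotients are the residues of $\xi(s + \ii h) / \xi(s)$, so such a sum can be written as a contour integral.

Our second ingredient is the weight.
Let $\mu(n)$, always written with its argument, be the M\"obius function, and put
\[
R_{L}(s) = \sum_{n \leq L} \frac{\mu(n)}{n^{s}}, \qquad
\mathcal{S}(T_{1}, T_{2}) = \sum_{T_{1} < \gamma < T_{2}} \frac{\Xi(\gamma + h)}{\Xi'(\gamma)} \, |R_{L}(\rho + \ii h)|^{2}.
\]
The Dirichlet series of $\zeta(s) R_{L}(s) - 1$ is supported on integers greater than $L$.
Thus, for $\sigma > 1$,
\begin{equation} \label{eq:coef}
\frac{\zeta(s + \ii h) R_{L}(s + \ii h)}{\zeta(s)} = \sum_{m = 1}^{\infty} \frac{b(m)}{m^{s}},
\qquad \text{where } b(m) = \mu(m) \text{ for } m \leq L.
\end{equation}
This identity supplies the main term in the following formula.

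\begin{theorem} \label{thm:mean}
Fix $\phi > 0$ and $0 < \theta < 1$.
For large $T$, let $h = 2\pi\phi / \log T$ and $L = T^{\theta}$, and suppose that the zeros with $T \leq \gamma \leq 2T$ are simple and lie on the critical line.
Then there are $T_{1} \in [T, T + 1]$ and $T_{2} \in [2T - 1, 2T]$ such that
\[
\mathcal{S}(T_{1}, T_{2}) = \frac{T}{\pi} \sum_{n \leq L} \frac{\mu(n)^{2}}{n} \sin(\pi\phi + h \log n) + O_{\phi, \theta}(T).
\]
\end{theorem}

Before proving this formula, we deduce Theorem \ref{thm:gap} from it.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume $1/2 < \phi < 1$.
If a zero $\rho$ with $T \leq \gamma \leq 2T$ is multiple, or differs from the zero $1 - \bar{\rho}$, then its ordinate is repeated and we have a gap of length $0$.
Otherwise Theorem \ref{thm:mean} applies.
Take $\theta = 1 / (2\phi)$, so that $h \log L = \pi$.
The elementary estimate $\sum_{n \leq x} \mu(n)^{2} = 6x / \pi^{2} + O(\sqrt{x})$ (see \cite[Theorem 2.2]{MV2007}) and partial summation give
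\[
\sum_{n \leq L} \frac{\mu(n)^{2}}{n} \sin(\pi\phi + h \log n)
= \frac{6}{\pi^{2}} \int_{0}^{\pi / h} \sin(\pi\phi + hu) \sd u + O(1)
= \frac{12 \cos(\pi\phi)}{\pi^{2} h} + O(1).
\]
Consequently
\[
\mathcal{S}(T_{1}, T_{2}) = \frac{6 \cos(\pi\phi)}{\pi^{4} \phi} \, T \log T + O_{\phi}(T).
\]
This is negative for large $T$ because $\cos(\pi\phi) < 0$.
So some term of $\mathcal{S}(T_{1}, T_{2})$ is negative, and \eqref{eq:sign} gives a $\gamma_{n} \in [T, 2T]$ with $\gamma_{n + 1} - \gamma_{n} < h$.
As $\log \gamma_{n} \sim \log T$, it follows that $\mu \leq \phi$ for every $\phi > 1/2$.
\end{proof}

\begin{remark}
The closest earlier work is \cite{BH2026}.
The pairing of a quotient of shifts of $\zeta$ with M\"obius coefficients, the length $T^{1/(2\phi)}$, and the trigonometric sum just evaluated all appear there.
A counterpart of \eqref{eq:coef} also appears in \cite{DP2026}.
What we add is the use of the residues of the quotient in place of its values.
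This removes the Poisson integral, the conformal map, the second Dirichlet polynomial, the smoothing, and the Cauchy--Schwarz step.
It leaves one mean value, whose evaluation does not assume that the gaps exceed $h$.

The remaining tools are classical.
Behind \eqref{eq:sign} is the fact that a quotient of real polynomials with interlacing zeros has residues of one sign.
Discrete means over zeros were applied to large gaps by Mueller \cite{Mu1982}, and Milinovich and Ng \cite{MN2012} averaged $1 / \zeta'(\rho)$ against a M\"obius polynomial by a contour integration like the one below.
\end{remark}

\section{\textbf{Estimates for two shifted quotients}}

From now on, $\phi$, $\theta$, $h$, and $L$ are as in Theorem \ref{thm:mean}, $T$ is large, and $\varepsilon = (1 - \theta) / 2$.
Implied constants may depend on $\phi$ and $\theta$.
We need one routine estimate for each of the two factors of $\xi(s + \ii h) / \xi(s)$.

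\begin{lemma} \label{lem:gamma}
Put $g(s) = G(s + \ii h) / G(s)$.
For $1/2 \leq \sigma \leq 2$ and $T \leq t \leq 2T$, we have
\[
g(s) = e^{\ii\pi\phi} + O(1 / \log T), \qquad g'(s) \ll 1 / T.
\]
\end{lemma}

\begin{proof}
Stirling's formula gives $(G'/G)(w) = \frac{1}{2} \log(w / 2\pi) + O(1 / T)$ on the segment from $s$ to $s + \ii h$.
Integrating along the segment, we get $g(s) = \exp(\frac{\ii h}{2} \log T + O(h))$.
Subtracting the values at its endpoints, we get $(g'/g)(s) \ll 1 / T$.
\end{proof}

\begin{lemma} \label{lem:height}
Every interval $[U, U + 1] \subset [T, 2T]$ contains a number $t$, not the ordinate of a zero, such that $\zeta(s + \ii h) / \zeta(s) \ll T^{\varepsilon}$ uniformly for $1/2 \leq \sigma \leq 2$.
\end{lemma}

Under RH, which Inoue's theorem assumes, this lemma is immediate from the textbook bounds for $\zeta$ and $1 / \zeta$ in \cite[\S 14.2 and \S 14.16]{Ti1986}.
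The following variant of the averaging argument in \cite[\S 9.7]{Ti1986} avoids both RH and those bounds.

\begin{proof}
By \cite[Theorems 9.2 and 9.6(A)]{Ti1986}, for large $t$ there are $O(\log t)$ zeros with $|\gamma - t| \leq 1$, and
\[
\frac{\zeta'}{\zeta}(s) = \sum_{|\gamma - t| \leq 1} \frac{1}{s - \rho} + O(\log t) \qquad (-1 \leq \sigma \leq 2).
\]
Hence $f(s) = \zeta(s) \prod_{|\gamma - U| \leq 3} (s - \rho)^{-1}$ is zero-free and satisfies $f'/f \ll \log T$ for $1/2 \leq \sigma \leq 2$ and $U \leq t \leq U + 2$.
For $t \in [U, U + 1]$, this gives $f(s + \ii h) / f(s) \ll 1$, and so
\[
\frac{\zeta(s + \ii h)}{\zeta(s)} \ll \prod_{|\gamma - U| \leq 3} \left( 1 + \frac{h}{|t - \gamma|} \right).
\]
The mean over $t \in [U, U + 1]$ of the logarithm of this product is
\[
\ll \log T \int_{0}^{4} \log\left( 1 + \frac{h}{u} \right) \sd u \ll (\log T) \, h \log(1 / h) \ll \log\log T.
\]
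The product is therefore at most $(\log T)^{O(1)}$ for some $t$ that is not an ordinate.
\end{proof}

\section{\textbf{Completion of the proof of Theorem \ref{thm:mean}}}

Choose $T_{1} \in [T, T + 1]$ and $T_{2} \in [2T - 1, 2T]$ by Lemma \ref{lem:height}.
Put $c = 1 + 1 / \log T$, so that $L^{c - 1} \leq e$, and define
\[
F(s) = \frac{\xi(s + \ii h)}{\xi(s)} R_{L}(s + \ii h) R_{L}(1 - s - \ii h).
\]
We express $\mathcal{S}(T_{1}, T_{2})$ as an integral of $F$ on the line $\sigma = c$ and then integrate term by term.

\subsection{An integral for $\mathcal{S}(T_{1}, T_{2})$}

Integrate $F$ counterclockwise around the rectangle $1 - c \leq \sigma \leq c$, $T_{1} \leq t \leq T_{2}$.
Since $\Xi'(\gamma) = \ii\xi'(\rho)$, the residues add up to $\ii\mathcal{S}(T_{1}, T_{2})$.
Since $F(1 - \bar{s}) = \overline{F(s)}$, the integral over the left half of the boundary is the complex conjugate of the integral over the right half $\mathcal{C}$.
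Thus
\[
-2\pi \mathcal{S}(T_{1}, T_{2}) = 2 \Re \int_{\mathcal{C}} F(s) \sd s.
\]
For $1/2 \leq \sigma \leq c$, we have
\[
|R_{L}(s + \ii h) R_{L}(1 - s - \ii h)|
\leq \sum_{m, n \leq L} \frac{m^{c - \sigma} n^{\sigma}}{mn}
\ll L (\log T)^{2}.
\]
By Lemmas \ref{lem:gamma} and \ref{lem:height}, the two horizontal parts of $\mathcal{C}$ therefore contribute $\ll T^{\varepsilon} L (\log T)^{2} \ll T$.
On the vertical part $\mathrm{d}s = \ii \sd t$, and so
\begin{equation} \label{eq:line}
\mathcal{S}(T_{1}, T_{2}) = \frac{1}{\pi} \Im \int_{T_{1}}^{T_{2}} F(c + \ii t) \sd t + O(T).
\end{equation}

\subsection{Evaluation of the integral}

The series \eqref{eq:coef} is a product of three Dirichlet series whose coefficients have modulus at most $1$, so $\sum_{m} |b(m)| m^{-c} \leq \zeta(c)^{3} \ll (\log T)^{3}$.
By absolute convergence,
\[
\int_{T_{1}}^{T_{2}} F(c + \ii t) \sd t
= \sum_{m = 1}^{\infty} \sum_{n \leq L} \frac{b(m) \mu(n) n^{\ii h}}{m^{c} n^{1 - c}}
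\int_{T_{1}}^{T_{2}} g(c + \ii t) \left( \frac{n}{m} \right)^{\ii t} \sd t.
\]

If $m \neq n$, Lemma \ref{lem:gamma} and one integration by parts show that the inner integral is
\[
\ll \frac{1}{|\log(n / m)|} \leq \frac{\max(m, n)}{|m - n|} \leq 1 + \frac{L}{|m - n|}.
\]
Summed over $n \leq L$ with $n \neq m$, this is $O(L \log T)$ uniformly in $m$.
As $n^{c - 1} \leq e$, these terms contribute $\ll L (\log T)^{4} \ll T$ in total.

If $m = n$, the inner integral is $e^{\ii\pi\phi} T + O(T / \log T)$ by Lemma \ref{lem:gamma}, and $b(n) = \mu(n)$ by \eqref{eq:coef}.
Since $\sum_{n \leq L} 1 / n \ll \log T$, we conclude that
\[
\int_{T_{1}}^{T_{2}} F(c + \ii t) \sd t
= T \sum_{n \leq L} \frac{\mu(n)^{2}}{n} e^{\ii(\pi\phi + h \log n)} + O(T).
\]
Substituting this into \eqref{eq:line} proves Theorem \ref{thm:mean}.
\qed

\end{document}
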